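\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\gens}{\mathbf{a}}
\newcommand{\aug}{\operatorname{sum}}
\newcommand{\hole}{\bullet}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Unordered Exploration:\\ No Logic Captures Polynomial Time over Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\raggedleft\small
\dots\ Alice knew which was which in a moment,\\
because one of them had ``DUM'' embroidered\\
on his collar, and the other ``DEE.''\\[1ex]
---Lewis Carroll, \textit{Through the Looking-Glass}
\end{quote}

\begin{abstract}
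Abstract state machines capture sequential algorithms, whatever native
operations the states provide. Gurevich conjectured that no effective language
captures the polynomial-time algorithms whose answers are independent of the
order of their input. We prove this, unconditionally, for algorithms with a
native group operation: no logic captures polynomial time on finite subsets of
finite groups, nor on finite subsets of arbitrary groups. Over finite groups,
every effective language of order-invariant programs loses an exponential
factor on some polynomial-time property. The original conjecture, for finite
relational structures, implies $\mathrm{P}\neq\mathrm{NP}$ and remains open. We
show that it holds relative to some partial oracle if and only if graphs have
no polynomial-time canonical form.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By the Abstract State Machine Theorem \cite{G00}, a single programming language
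suffices for all sequential algorithms, on every level of abstraction. Blass,
Dershowitz and Gurevich \cite{BDG} sharpened the theorem: the program can be
made to explore just the terms that the algorithm explores, so the native
operations of the states may be expensive, or even partial.

Those algorithms reach their input through terms. When the input is a
\emph{set}, it must first be listed, and a list carries information that the
set does not. An algorithm keeps to the level of abstraction of the set only if
it gives the same answer for every listing. Is there a language for these
algorithms as well?

If time is no object there is one, since a program can try all listings. For
polynomial time, this is the question of Chandra and Harel \cite{CH}. Gurevich
\cite{G88} recast it as the question of a logic for polynomial time, and
conjectured that there is none. It is usually asked about finite relational
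structures. We ask it in the generality of the ASM Theorem, where states have
native operations, and answer it for one of the most familiar data types.

\begin{quote}
\emph{Let the input be a finite set of elements of a finite group, and let
multiplication, inversion and equality be native. No effective language
captures the polynomial-time properties of such sets.}
\end{quote}

Section~\ref{sec:back} reviews earlier work, and Section~\ref{sec:def} has the
definitions. Section~\ref{sec:alg} describes an algorithm that makes arbitrary
choices, which are harmless when a certain group element is trivial.
Section~\ref{sec:test} builds two states on which a competing program can be
tested. The main results, Theorems~\ref{thm:main} and~\ref{thm:all}, follow in
Section~\ref{sec:main}. Section~\ref{sec:str} turns to finite graphs with
native operations on strings, where the question proves to be that of
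canonization.

\section{Significance}

\paragraph{Generality.}
The known negative results on capturing polynomial time refute particular
candidates. Ours applies to all effective languages at once, whether they are
built from fixed points, counting, linear algebra, symmetric choice, or
anything else. It assumes no conjecture of complexity theory.

\paragraph{Sharpness.}
The obstacle is the combination of unordered input with a time bound. Over the
same groups, a language exists for ordered inputs, and one exists for
unordered inputs if evaluation may take $2^{O(n\log n)}$ steps
(Example~\ref{ex:easy}). We show that, over finite groups, $2^{\Omega(n)}$
equality tests are necessary, however much other computation is allowed.

\paragraph{Provability.}
Order-invariance is undecidable even for graphs. That alone excludes no logic,
since an invariant algorithm might always have an equivalent one whose
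invariance is evident. Over groups this escape is closed. Some polynomial-time
algorithms are invariant, yet all their provably invariant equivalents are
exponentially slow (Corollary~\ref{cor:proof}).

\section{Background}\label{sec:back}

We use one idea from the analysis in \cite{BDG}. An algorithm learns about a
state only by evaluating terms, and what it explores next is determined by what
it has already found. Two states that agree on the explored terms therefore
look alike to it. Our lower bound fits the explored parts of two runs into a
single state, under two listings of the same set.

\subsection*{Related Work}

Fixed-point logic captures polynomial time on ordered structures
\cite{Imm,Vardi}. On unordered structures, fixed-point logic with counting
fails \cite{CFI}, as does rank logic \cite{Lichter}. Choiceless polynomial time
with counting, an ASM language \cite{BGS}, was recently shown to fail too
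\cite{OAI}. Polynomial-time graph canonization would give a logic, and so would
$\mathrm{P}=\mathrm{NP}$; see \cite{Grohe,NRV}. We know of no earlier result
excluding all logics for polynomial time over a data type, and of no earlier
converse to the implication from canonization.

Finite structures with an infinite background are studied in \cite{GG}. The
closest result in spirit is that of Stolboushkin and Taitslin \cite{ST}: over
certain backgrounds, the queries with finite answers have no effective syntax.
That result concerns neither order nor time. Our programs resemble the
black-box group algorithms of \cite{BS}, except that time is measured in the
number of input elements alone, with no bound on the size of the group.

Several ingredients of the proof are borrowed. Unordered pairs as a source of
exponential symmetry come from \cite{CFI}. The conjugations of
Section~\ref{sec:alg} are the devices of Mihailova \cite{Mih} and Miller
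\cite{Miller}. Groups that differ only in a central quotient go back to Hall
\cite{Hall}. The use of a $2$-group of symmetries against decision trees is in
the spirit of \cite{RV}. In Section~\ref{sec:str}, the oracle construction
follows \cite{Sipser}, and the sampling test is related to those of
\cite{GMW,BCGT}.

\section{Programs and Logics}\label{sec:def}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. Longer commutators
associate to the left.

\subsection{Programs}

\begin{definition}[Program]
A \emph{program} is a deterministic Turing machine that also has registers
$r_1,r_2,\dots$ for group elements. In one step it may perform $r_i:=r_jr_k$ or
$r_i:=r_j^{-1}$, or may \emph{test} whether $r_i=r_j$, the indices being read
from a tape. An \emph{input} of size $n$ is a group $X$ with a list $L$ of $n$
distinct elements. Initially, $L$ occupies the first $n$ registers, the other
registers hold $1$, and the tape holds $n$ in unary. A halting run has a
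\emph{verdict}, accept or reject.
\end{definition}

This is a concrete form of the sequential algorithms whose native operations
are those of a group, together with effective bookkeeping.

Each test asks whether $v(L)=1$, for a group word $v$ determined by $n$ and the
outcomes of the earlier tests. So if a second input of the same size gives the
same outcomes to the tests in an initial segment of a run, then its run has
that same initial segment.

A group is \emph{residually finite} if each nontrivial element survives in some
finite quotient. Any finitely many nontrivial elements then survive in a single
finite quotient. This gives the following.

\begin{lemma}\label{lem:transfer}
Suppose that $L$ generates a residually finite group. Any finitely many finite
initial segments of runs, on $L$ or on rearrangements of $L$, are reproduced on
the image of $L$ in some finite quotient, where its entries remain distinct.
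\end{lemma}

\subsection{Logics}

Let $\Cl$ be a class of groups. A program is \emph{invariant} on $\Cl$ if it
halts on every input $(X,L)$ with $X\in\Cl$, and its verdict does not change
when $L$ is rearranged. It is \emph{polynomial} on $\Cl$ if it halts on these
inputs within a number of steps polynomial in $n$. The next definition adapts
that of \cite{G88}.

\begin{definition}[Logic]
A \emph{logic for polynomial time over $\Cl$} is a decidable set of sentences,
with a computable map from sentences to programs, such that:
\begin{enumerate}
\item the program of each sentence is invariant and polynomial on $\Cl$;
\item every program that is invariant and polynomial on $\Cl$ has the same
verdicts on $\Cl$ as the program of some sentence.
\end{enumerate}
\end{definition}

The programs of a logic form a recursively enumerable (r.e.) set.

\begin{example}\label{ex:easy}
If invariance is not required, programs with polynomial clocks form a logic. If
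it is required, let a sentence be a clocked program, and evaluate it by
accepting when some rearrangement of $L$ is accepted. This language satisfies
both clauses, except that evaluation takes $n!\,n^{O(1)}$ steps.
\qed\end{example}

\subsection{Word Problems}

We rely on two classical theorems.

\begin{theorem}[Slobodskoi \cite{Slob}; see also \cite{BW}]\label{thm:slob}
It is undecidable, given a finite group presentation and a word, whether the
word is trivial in every finite quotient of the presented group.
\end{theorem}

\begin{theorem}[Novikov and Boone; see {\cite[Chapter 12]{Rotman}}]\label{thm:nb}
From a Turing machine $e$ and an input $j$, one can compute a finite
presentation and a word that is trivial in the presented group if and only if
$e$ halts on $j$.
\end{theorem}

An \emph{instance} $I$ is a finite presentation
$\Gamma=\langle\gens\mid R\rangle$ with a distinguished generator $w\in\gens$
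such that $w^2\in R$. Call $I$ \emph{trivial} if $w=1$ in $\Gamma$, and
\emph{finitely trivial} if $w=1$ in every finite quotient of $\Gamma$.

\begin{lemma}\label{lem:inst}
The set of finitely trivial instances is not r.e. From $e$ and $j$ one can
compute an instance $I_{e,j}$ that is trivial if and only if $e$ halts on $j$.
\end{lemma}

\begin{proof}
Given a presentation of a group $\Gamma_0$ and a word $v$, add generators $b,w$
and the relations $b^2=w^2=1$ and $w=b\,b^v$. Call the result $\Gamma$. In any
quotient of $\Gamma$ in which $v=1$, also $w=1$. Conversely, let $v$ survive in
a quotient $Q$ of $\Gamma_0$. Map $\Gamma$ to the wreath product $C_2\wr Q$ by
sending $b$ to the generator of one base factor. Then $b\,b^v$ is a nontrivial
involution, so the relations hold and $w$ survives. This group is finite if $Q$
is.

The second claim now follows from Theorem~\ref{thm:nb}. By
Theorem~\ref{thm:slob}, finite triviality is undecidable. Its complement is
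r.e., so it is not.
\end{proof}

\section{An Algorithm That Chooses}\label{sec:alg}

Fix an instance $I$. For an input size $n$, put
\[
m=\left\lfloor\frac{n-|\gens|-3}{|\gens|+|R|+3}\right\rfloor ,
\]
and call $n$ \emph{admissible} if $m\geq1$. We describe a program $K_I$, which
rejects all inputs of inadmissible size.

\subsection{Roles}

The program first assigns \emph{roles} to the members of the input set $S$.
There is one role for each of the symbols
\[
a\ \ (a\in\gens),\qquad s_0,\qquad c_i,\qquad d_{i,a}\ \ (a\in\gens),\qquad
d_{i,\rho}\ \ (\rho\in R),
\]
where $1\leq i\leq m$. These roles have one place each. There are also $m$
\emph{pair roles} $\{s_i,s_i'\}$, with two places each. Add idle roles, with
one place each, to bring the number of places to $n-2$. Number the roles
$2,\dots,\ell$ in some standard way.

A \emph{frame} is a pair $(\mu,y)$ of distinct members of $S$ with the
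following properties:
\begin{itemize}
\item for each $x\in S\setminus\{\mu\}$, exactly one $j\in\{1,\dots,\ell\}$
satisfies $[\mu,x]=y^{2j}$; call it $j(x)$;
\item $j(y)=1$, and each $j\geq2$ is taken by as many $x$ as role $j$ has places.
\end{itemize}
Given a frame, each $x$ other than $\mu,y$ supplies the value $xy^{-j(x)}$ to
role $j(x)$. We denote these values by the symbols of their roles. In a pair
role, $s_i$ is the value supplied by the element that comes first in $L$. This
is the only use made of the order.

\subsection{The Algorithm}

The program $K_I$ proceeds as follows.
\begin{enumerate}
\item Reject unless $S$ has exactly one frame. Use it to assign the roles.
\item Reject unless the following hold for all $i$:
\begin{enumerate}
\item $s_i^{\,w}=s_i'$ and $(s_i')^{w}=s_i$;
\item each $d_{i,a}$ and each $d_{i,\rho}$ commutes with all of $\gens$, with
$s_0$, with all $s_j$ and $s_j'$, and with all $c_j$ for $j\neq i$;
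\item $c_i^{\,d_{i,a}}=a\,c_i\,a^{-1}$ for $a\in\gens$, and
$c_i^{\,d_{i,\rho}}=\rho\,c_i$ for $\rho\in R$.
\end{enumerate}
Here the word $\rho$ is evaluated at the values of the roles in $\gens$.
\item Accept if and only if
\begin{equation}\label{eq:comm}
[\,s_0,\ s_1^{\,c_1},\ \dots,\ s_m^{\,c_m}\,]=1 .
\end{equation}
\end{enumerate}
The commutator is computed from left to right in $O(m)$ operations. On every
group, the running time is bounded by a fixed polynomial in $n$ and the length
of~$I$.

\begin{lemma}\label{lem:inv}
If $I$ is trivial, then $K_I$ is invariant on all groups. If $I$ is finitely
trivial, then $K_I$ is invariant on finite groups.
\end{lemma}

\begin{proof}
The outcomes of steps 1 and 2 do not depend on the listing. Suppose that both
are passed. It suffices to show that exchanging $s_i$ with $s_i'$, for one $i$,
preserves the truth value of (\ref{eq:comm}).

Let $A$ be the subgroup generated by the values of $\gens$, and $N$ the normal
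closure in $A$ of the values of $R$. Then $A/N$ is a quotient of $\Gamma$, and
it is finite if the ambient group is. Under either hypothesis, $w\in N$.

Let $D_i$ be the subgroup generated by the $d_{i,a}$ and $d_{i,\rho}$. It
centralizes $A$. Hence
\[
\{(g,h)\in A\times A \;:\; c_i^{\,d}=g\,c_i\,h^{-1}\text{ for some }d\in D_i\}
\]
is a subgroup of $A\times A$. By 2(c), it contains each $(a,a)$ and each
$(\rho,1)$. So it contains $(g\rho g^{-1},1)$ for all $g\in A$, and therefore
all of $N\times\{1\}$. In particular, $c_i^{\,d}=wc_i$ for some $d\in D_i$.

Conjugation by this $d$ turns $s_i^{\,c_i}$ into $s_i^{\,wc_i}=(s_i')^{c_i}$.
By 2(b), it fixes the other entries of the commutator. The two commutators are
thus conjugate, and one is trivial if and only if the other is.
\end{proof}

The program never finds the element $d$. Its mere existence makes the choices
harmless.

\section{Test States}\label{sec:test}

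Fix an instance $I$ and an admissible $n$. We build two inputs that $K_I$
distinguishes and that can be simulated without knowing whether $I$ is trivial.
We then show that a program which distinguishes them quickly can be invariant
only if $w$ vanishes.

\subsection{Construction}

Let
\[
F=\langle\,\gens,c_1,\dots,c_m\mid w^2\,\rangle .
\]
This is the free product of $C_2$ and a finitely generated free group. It is
residually finite, and its elements have computable normal forms. Let
$\theta_{i,a}$ and $\theta_{i,\rho}$ be the automorphisms of $F$ that send
$c_i$ to $ac_ia^{-1}$ and to $\rho c_i$, respectively, and fix the other
generators.

Let $\Pi$ be the group of permutations of the set $F$, acting on the right,
that is generated by these automorphisms and the translations $x\mapsto xr$.
We identify $r\in F$ with its translation, so that $r^\theta=\theta(r)$ in
$\Pi$. Every member of $\Pi$ has the form $x\mapsto\theta(x)r$, for an
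automorphism $\theta$ that fixes $w$.

Let $J$ be the vector space over $\Ft$ whose basis consists of the
\emph{monomials}
\[
e_{i,x_i}\,e_{i+1,x_{i+1}}\cdots e_{j,x_j}
\qquad(0\leq i\leq j\leq m,\quad x_i,\dots,x_j\in F).
\]
The product of two monomials is their concatenation if that is a monomial, and
is $0$ otherwise. Then $J$ is a nilpotent associative algebra, so $1+J$ is a
group. Let $T$ be the span of the \emph{full} monomials, those with $i=0$ and
$j=m$. We have $TJ=JT=0$. The group $\Pi$ acts on $J$ by
$e_{i,x}^{\,g}=e_{i,x\cdot g}$. Put
\[
E=\bigl((1+J)\rtimes\Pi\bigr)\times D,
\qquad
D=\langle\,\mu,y\mid \mu^2=1,\ y^\mu=y^{-1}\rangle .
\]

If $f:T\to\Ft$ is linear and $\Pi$-invariant, then $1+\ker f$ is a normal
subgroup of $E$. Let
\[
X_f=E/(1+\ker f).
\]
Two such functionals are $f_0=0$ and $f_1$, the sum of the coefficients. We
write $X_0$ and $X_1$ for the corresponding groups.

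Give the roles the following values in $E$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{|l||l|}\hline
\text{Role} & \text{Value}\\\hline\hline
a,\ c_i & \text{the translations by $a$ and $c_i$}\\\hline
d_{i,a},\ d_{i,\rho} & \theta_{i,a},\ \theta_{i,\rho}\\\hline
s_0 & 1+e_{0,1}\\\hline
\{s_i,s_i'\} & 1+e_{i,1},\ \ 1+e_{i,w}\\\hline
\text{idle} & 1\\\hline
\end{array}
\]
Let $L$ list $\mu$, $y$, and then $\gamma y^j$ for each role $j$ and each of
its values $\gamma$. We also write $L$ for the image of this list in $X_f$. Its
$n$ entries are distinct there: they have different components in $D$, except
within a pair, and $e_{i,1}+e_{i,w}\notin T$. For every word $v$,
\begin{equation}\label{eq:test}
v(L)=1\text{ in }X_f
\iff
\text{in $E$, $v(L)=1+u$ with $u\in T$ and $f(u)=0$.}
\end{equation}

\begin{lemma}\label{lem:states}
The program $K_I$ accepts $(X_0,L)$ and rejects $(X_1,L)$. The outcomes of
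tests on these two inputs are computable, uniformly in $I$ and $n$.
\end{lemma}

\begin{proof}
Since $[\mu,\gamma y^j]=y^{2j}$, the pair $(\mu,y)$ is a frame, and it recovers
the values in the table. Let $(\mu',y')$ be any frame. If $y'=\mu$, then all
even powers of $y'$ coincide, contrary to the uniqueness of $j(x)$. So the
$D$-component of $y'$ is $y^i$ for some $i\geq1$. If $\mu'\neq\mu$, then
$[\mu',y']$ has trivial $D$-component, whereas $(y')^2$ does not. So
$\mu'=\mu$. Now $y^2=[\mu,y]=(y')^{2j}$ for some $j\geq1$, which forces $i=1$
and $y'=y$.

The conditions of step 2 hold because $w^2=1$ in $F$, because
$r^\theta=\theta(r)$, and because the automorphisms fix $1$ and $w$.

If $p$ is a monomial $e_{0,x_0}\cdots e_{j-1,x_{j-1}}$ and $q=e_{j,x_j}$, then
$p^2=q^2=qp=0$, so $[1+p,1+q]=1+pq$. By induction, the commutator in
(\ref{eq:comm}) is
\[
1+e_{0,1}\,e_{1,c_1}\cdots e_{m,c_m}.
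\]
It is trivial in $X_0$ and not in $X_1$.

Finally, an element of $J$ is a finite set of monomials. An element of $\Pi$ is
determined by $r$ and the images of the generators under $\theta$. So we can
compute in $E$ and apply (\ref{eq:test}).
\end{proof}

\subsection{Finite Quotients}

Call $f$ \emph{periodic} if its value on a full monomial depends only on the
cosets of $x_0,\dots,x_m$ modulo some fixed normal subgroup $N_0$ of finite
index in $F$. Both $f_0$ and $f_1$ are periodic.

\begin{lemma}\label{lem:rf}
If $f$ is periodic, then $X_f$ is residually finite.
\end{lemma}

\begin{proof}
Since $F$ is finitely generated and residually finite, any finitely many of its
elements can be kept distinct modulo a characteristic subgroup $N\leq N_0$ of
finite index. For such an $N$, the group $\Pi$ acts on $F/N$, with a finite
image $\Pi_N$. Reducing indices modulo $N$ is an equivariant homomorphism from
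$J$ onto a finite algebra $J_N$. The functional $f$ factors through an
invariant functional $f_N$ on the span of the full monomials of $J_N$. Thus
$X_f$ maps to the finite group $((1+J_N)\rtimes\Pi_N)/(1+\ker f_N)$.

Take a nontrivial element of $X_f$, represented by $((1+u)g,\delta)$. If
$\delta\neq1$, it survives in a finite dihedral quotient of $D$. If $g\neq1$,
then $g$ moves some $x\in F$; choose $N$ to separate $x$ from $x\cdot g$.
Otherwise $u\notin\ker f$, which means that $u\notin T$ or that $f(u)=1$.
Choose $N$ to separate the indices occurring in $u$. The image of $u$ then lies
outside $\ker f_N$.
\end{proof}

\subsection{Separation}

\begin{definition}[Separation]
A program \emph{separates} $(I,n)$ if it halts on $(X_0,L)$ and $(X_1,L)$ with
different verdicts, after $q_0$ and $q_1$ tests respectively, where
$q_0q_1<2^m$.
\end{definition}

By Lemma~\ref{lem:states}, the relation ``$M$ separates $(I,n)$'' is r.e. The
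following lemma is the core of the proof.

\begin{lemma}\label{lem:sep}
Suppose that $M$ separates $(I,n)$. If $I$ is not trivial, then $M$ is not
invariant on all groups. If $I$ is not finitely trivial, then $M$ is not
invariant on finite groups.
\end{lemma}

\begin{proof}
Let $Q$ be a quotient of $\Gamma$ in which $w\neq1$, finite in the second case.
We find a single group $X_f$ in which both runs take place, on two listings of
the same set.

\emph{The symmetries.}
Let $H=\Ft^m$. For $h\in H$, let $\sigma_h$ be the automorphism of $J$ that
fixes each $e_{0,x}$ and sends $e_{i,x}$ to $e_{i,w^{h_i}x}$ for $i\geq1$. Left
multiplication by $w$ commutes with $\Pi$. So $\sigma_h$ extends to an
automorphism of $E$ that fixes $\Pi$ and $D$ pointwise and preserves $1+T$. It
sends $L$ to the list $L^h$ in which the two entries of the $i$th pair are
exchanged whenever $h_i=1$. Hence $v(L^h)=\sigma_h(v(L))$ in $E$, for every
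word~$v$.

\emph{A family of functionals.}
Let $\pi:F\to Q$ be the natural map on $\gens$, with $\pi(c_i)=1$ for all $i$.
Since the relators vanish in $Q$, we have $\pi\circ\theta=\pi$ for each
automorphism $\theta_{i,a}$ and $\theta_{i,\rho}$. Since $w$ is a nontrivial
involution in $Q$, there is a function $\chi:Q\to\Ft$ with
$\chi(w\gamma)=\chi(\gamma)+1$ for all $\gamma$.

Let $\Ft[H]$ be the group algebra of $H$, with basis elements $\langle
h\rangle$, and let $\aug:\Ft[H]\to\Ft$ add up the coefficients. Define a linear
map $\Phi:T\to\Ft[H]$ by
\[
\Phi(e_{0,x_0}\cdots e_{m,x_m})=\langle\eta\rangle,
\qquad \eta_i=\chi\bigl(\pi(x_ix_0^{-1})\bigr)\quad(1\leq i\leq m).
\]
Translations and the automorphisms $\theta$ leave $\eta$ unchanged, so $\Phi$
is $\Pi$-invariant. Moreover,
\[
\Phi(\sigma_hu)=\langle h\rangle\,\Phi(u),
\qquad
\aug\Phi(u)=f_1(u).
\]
Every linear $\lambda:\Ft[H]\to\Ft$ thus gives a $\Pi$-invariant functional
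$f=\lambda\circ\Phi$, which is periodic if $Q$ is finite.

\emph{The choice of a listing.}
For $b=0,1$, consider the tests $v$ made in the run on $(X_b,L)$. Let $V_b$ be
the span of the elements $\Phi(u)$, taken over those tests for which $v(L)=1+u$
in $E$ with $u\in T$. Then $\dim V_b\leq q_b$. The products $z_0z_1$, with
$z_b\in V_b$, span a space of dimension at most $q_0q_1<2^m$. So some basis
element $\langle h\rangle$ lies outside that space. Fix such an $h$.

We claim that $\aug$ vanishes on $V_0\cap\langle h\rangle V_1$. Otherwise
$z_0=\langle h\rangle z_1$ for some $z_b\in V_b$ with $\aug z_1=1$. In the
commutative algebra $\Ft[H]$, every element satisfies $z^2=(\aug z)\langle
0\rangle$. Thus $z_1^2=\langle0\rangle$, and $z_0z_1=\langle h\rangle$,
contrary to the choice of $h$.

\emph{The two runs.}
By the claim, some linear $\lambda$ vanishes on $V_0$ and agrees with $\aug$ on
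$\langle h\rangle V_1$. Let $f=\lambda\circ\Phi$. A test with
$v(L)\notin1+T$ fails in all our groups, on both $L$ and $L^h$. For any other
test of the run on $(X_0,L)$, we have $f(u)=0=f_0(u)$. For any other test of
the run on $(X_1,L)$, we have
\[
f(\sigma_hu)=\lambda\bigl(\langle h\rangle\Phi(u)\bigr)=\aug\Phi(u)=f_1(u).
\]
By (\ref{eq:test}), $M$ runs on $(X_f,L)$ as it does on $(X_0,L)$, and on
$(X_f,L^h)$ as it does on $(X_1,L)$. The verdicts differ, although $L^h$ is a
rearrangement of $L$. If $Q$ is finite, Lemmas~\ref{lem:rf}
and~\ref{lem:transfer} reproduce both runs in a finite group.
\end{proof}

\section{No Logic}\label{sec:main}

\subsection{Finite Groups}

We can now prove the main result. It puts no time bound on the programs of the
language.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Lg$ be an r.e.\ set of programs that are invariant on finite groups.
There are a program $K$, polynomial on all groups and invariant on finite
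groups, and a constant $\varepsilon>0$, such that the following holds for all
large $n$. If a program in $\Lg$ agrees with $K$ on all inputs of size $n$ from
finite groups, then it makes at least $2^{\varepsilon n}$ tests on one of them.
\end{theorem}

\begin{proof}
Consider the instances $I$ such that some member of $\Lg$ separates $(I,n)$ for
some admissible $n$. They form an r.e.\ set. By Lemma~\ref{lem:sep}, they are
all finitely trivial. By Lemma~\ref{lem:inst}, some finitely trivial instance
$I$ is not among them. Let $K=K_I$, which is invariant on finite groups by
Lemma~\ref{lem:inv}.

Let $n$ be admissible. Suppose that $M\in\Lg$ agrees with $K$ on all inputs of
size $n$ from finite groups, and makes at most $q<2^{m/2}$ tests on each. The
groups $X_0$ and $X_1$ are residually finite. So $M$ makes at most $q$ tests on
$(X_b,L)$, since a segment with $q+1$ tests would be reproduced in a finite
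group. Pass to a finite quotient that preserves the outcomes of these tests and
of the tests made by $K$. There $M$ halts and agrees with $K$, so it does the
same on $(X_b,L)$.

By Lemma~\ref{lem:states}, $M$ separates $(I,n)$, contrary to the choice of
$I$. Hence $M$ makes at least $2^{m/2}$ tests on some input of size $n$. As $I$
is fixed, $m$ grows linearly with $n$.
\end{proof}

\begin{corollary}\label{cor:nologic}
Suppose that every finite group embeds in a member of $\Cl$, and that every
finitely generated subgroup of a member of $\Cl$ is residually finite. Then
there is no logic for polynomial time over $\Cl$.
\end{corollary}

\begin{proof}
The programs of such a logic are invariant on finite groups, by the first
hypothesis. Let $K$ be given by Theorem~\ref{thm:main}. By the second
hypothesis and Lemma~\ref{lem:transfer}, $K$ is invariant on $\Cl$. So some
program of the logic agrees with $K$ on finite groups and is polynomial there,
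which the theorem excludes.
\end{proof}

\begin{example}
The corollary applies to the class of finite groups. It applies to a single
computable structure, the group of permutations of $\mathbb{N}$ that move
finitely many points. It also applies to the groups $\mathrm{GL}_d(\mathbb{R})$
of invertible real matrices, $d\geq1$, taken together, since finitely generated
linear groups are residually finite \cite{Malcev}.
\qed\end{example}

\begin{corollary}\label{cor:proof}
Consider a recursively axiomatized theory that proves only true statements of
the form ``$M$ is invariant on finite groups''. Some property of subsets of
finite groups is decided by a polynomial invariant program, while every
provably invariant program for it makes $2^{\Omega(n)}$ tests in the worst case.
\end{corollary}

\begin{proof}
The provably invariant programs form an r.e.\ set.
\end{proof}

\subsection{All Groups}

The trivial instances do form an r.e.\ set, so the class of all groups needs an
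argument one level higher in the arithmetical hierarchy.

\begin{theorem}\label{thm:all}
There is no logic for polynomial time over the class of all groups.
\end{theorem}

\begin{proof}
For a Turing machine $e$, define a program $K^e$ as follows. Given an input of
size $n\geq1$, let $2^j$ be the largest power of $2$ dividing $n$, and spend
$n$ steps computing the instance $I_{e,j}$ of Lemma~\ref{lem:inst}. Call $n$
\emph{live} if this computation finishes and $n$ is admissible for $I_{e,j}$.
For live $n$, proceed as $K_{I_{e,j}}$ does. Reject in all other cases. The
program $K^e$ is polynomial.

Suppose that there is a logic. We claim that $e$ halts on all inputs if and
only if the following condition holds.
\begin{quote}
There are a program $M$ of the logic and a number $c$ such that, for every live
$n$, the runs of $M$ on the two test states for $(I_{e,j},n)$ halt within
$n^c+c$ steps, with different verdicts.
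\end{quote}
If $e$ halts on all inputs, then every $I_{e,j}$ is trivial, and $K^e$ is
invariant by Lemma~\ref{lem:inv}. An equivalent program of the logic satisfies
the condition, by Lemma~\ref{lem:states}.

Suppose instead that $e$ does not halt on $j$, so that $I_{e,j}$ is not
trivial. All large odd multiples $n$ of $2^j$ are live, and along them $m$
grows linearly. Eventually $(n^c+c)^2<2^m$. A program satisfying the condition
would then separate $(I_{e,j},n)$, contradicting Lemma~\ref{lem:sep}.

The condition is $\Sigma^0_2$, by Lemma~\ref{lem:states}. But the set of
machines that halt on all inputs is $\Pi^0_2$-complete, and so is not
$\Sigma^0_2$.
\end{proof}

\section{Oracles on Strings}\label{sec:str}

So far the native operations have acted on abstract elements. We now return to
finite graphs and let a native operation act on strings. As in \cite{BDG}, it
may be partial, and exploring an undefined location makes the computation hang.

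A \emph{graph} here has vertices $1,\dots,n$, colored from $\{1,\dots,n\}$, and
is coded by a string whose length is determined by $n$. A \emph{canonical form}
maps each graph to an isomorphic one, and maps isomorphic graphs to the same
one. A \emph{partial oracle} is a function $A$ from strings to $\{0,1,\hole\}$;
it is \emph{total} if it omits $\hole$. A \emph{machine} is an oracle Turing
machine with a polynomial clock. Its verdict is $0$ or $1$, or is $\hole$ if it
hangs, as it does on querying a string with value $\hole$.

A \emph{logic for $\mathrm{P}^A$} is an r.e.\ set of machines whose verdicts
under $A$ are isomorphism-invariant, and which has a member with the same
verdicts as any machine whose verdicts under $A$ are isomorphism-invariant.

\subsection{Symmetrizers}

Let $\Lambda$ be $\{0,1\}$ or $\{0,1,\hole\}$. A \emph{$\Lambda$-symmetrizer}
is a machine $M$, with a threshold $n_0$, that queries only graphs with at
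least $n_0$ vertices and has the following properties. For every
$\Lambda$-valued function $B$ on those graphs:
\begin{enumerate}
\item the verdict $M^B(G)$ is isomorphism-invariant;
\item if $B$ is isomorphism-invariant, then $M^B(G)=B(G)$ on those graphs.
\end{enumerate}

\begin{lemma}\label{lem:sym}
If there is a logic for $\mathrm{P}^A$ for every $\Lambda$-valued $A$, then
there is a $\Lambda$-symmetrizer.
\end{lemma}

\begin{proof}
Suppose that there is none. We build $A$ in stages. It consists of columns
$A_e(G)=A(\langle e,G\rangle)$, one for each r.e.\ set $W_e$ of machines, and
is $0$ elsewhere. At each stage, all columns have been fixed on the graphs with
fewer than $n_0$ vertices, for some $n_0$, with finitely many nonzero values.
Each column is either marked \emph{spoiled} or is isomorphism-invariant so far.

There is a stage for each $e$ and each $M\in W_e$. If column $e$ is spoiled, do
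nothing. Otherwise build the fixed values into $M$, and answer its queries to
the rest of the other columns by $0$. This gives a machine whose oracle $B$ is
the rest of column $e$. It is not a symmetrizer, so some $B$ violates clause~1
on two graphs, or some invariant $B$ violates clause~2 on one graph. Extend
column $e$ by $B$, and the other columns by $0$, raising $n_0$ past these
graphs and all graphs queried in these runs. If it was clause~1 that failed,
mark column $e$ spoiled.

If column $e$ is ever spoiled, then $W_e$ has a member that is not invariant
under $A$. Otherwise $A_e$ is invariant, is computed with one query, and
differs from the verdicts of every member of $W_e$. So no $W_e$ is a logic for
$\mathrm{P}^A$.
\end{proof}

\subsection{Canonization}

\begin{theorem}\label{thm:canon}
There is a logic for $\mathrm{P}^A$ for every partial oracle $A$ if and only if
graphs have a polynomial-time canonical form. If there is one for every total
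$A$, then graphs have a canonical form computable in randomized polynomial
time, with bounded error.
\end{theorem}

\begin{proof}
A canonical form gives a logic for every $A$: run each machine on the canonical
form of its input. For the converses, let $M$ be a symmetrizer from
Lemma~\ref{lem:sym}. Graphs below its threshold are handled by a table.

\emph{A canonical form from an isomorphism test.}
Let $O$ be the isomorphism class of $G$. Read codes as integers, and let $B_t$
be the indicator of the members of $O$ whose code is less than $t$. With an
isomorphism test we can compute $M^{B_t}(G)$. By clause~2, this verdict is $0$
for $t=0$, and is $1$ once $t$ exceeds all codes of the right length. Binary
search finds a $t$ for which the verdict is $0$ at $t$ and is not $0$ at $t+1$.
Then $B_t\neq B_{t+1}$, so $t$ codes a member of $O$. By clause~1, the entire
search depends only on $O$. It remains to test isomorphism.

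For $b=0,1$, let $Q_b(G)$ be the set of queries that $M$ makes on $G$ when every
answer is $b$. By clause~2, the verdict of that run is $b$.

\emph{Partial oracles.}
Apply clause~2 to the function that is $b$ on $O$ and $\hole$ elsewhere. The
machine does not hang on $G$, so $Q_b(G)\subseteq O$. Hence $Q_0(G)$ and
$Q_1(G')$ are disjoint if $G\not\cong G'$. If $G\cong G'$, they meet: otherwise
one oracle would reproduce both runs, contradicting clause~1. This is a
deterministic polynomial-time isomorphism test.

\emph{Total oracles.}
Let $d$ bound the running time of $M$ on graphs of a given size, and let $O$ be
an isomorphism class of that size. Run $M$ on one member of $O$, with the
indicator of $O$ as oracle. Let $C\subseteq O$ be the set of queries answered
by $1$, so $|C|\leq d$. With the indicator of $C$ as oracle, $M$ accepts that
member, and hence all members of $O$. So $Q_0(G)$ meets $C$ for every $G\in O$.

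For a string $z$, let $p_O(z)$ be the probability that $z\in Q_0(G)$ for a
uniformly random $G\in O$. We have just shown that $p_O(z)\geq1/d$ for some
$z\in O$. Since $\sum_zp_O(z)\leq d$, at most $2d^2$ strings have
$p_O(z)\geq1/(2d)$.

Now let $G_0,G_1$ be graphs with $n$ vertices, where $n$ is large. For
$\alpha\in\{0,1\}^n$, form the disjoint union of
$G_{\alpha_1},\dots,G_{\alpha_n}$, shifting the colors of the $i$th summand by
$(i-1)n$. Let $O_\alpha$ be its isomorphism class, and take $d$ for graphs with
$n^2$ vertices. If $G_0\cong G_1$, all the $O_\alpha$ coincide. If not, they
are pairwise disjoint. In that case, for all but $2d^2$ of the $2^n$ values of
$\alpha$, some $z\in O_\alpha$ satisfies
\[
p_{O_\alpha}(z)\geq\frac1d,
\qquad
p_{O_{0\cdots0}}(z)<\frac1{2d}.
\]

Choose $\alpha$ at random, and sample $O(d^3)$ random relabelings from each of
the two classes. By the Chernoff bound and a union bound over all strings of
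length at most $d$, with high probability every observed frequency is within
$1/(10d)$ of its probability. Declare the graphs non-isomorphic if the two
frequencies of some string differ by more than $1/(4d)$. This test has bounded
error, which repetition makes small enough for the binary search.
\end{proof}

If $\mathrm{P}=\mathrm{BPP}$, the last isomorphism test can be made
deterministic, and the equivalence holds for total oracles as well.

\section{Discussion}

The ASM Theorem and its exact refinement hold for all native operations. We
have shown that no comparable theorem holds for polynomial-time algorithms on
unordered input. One group operation already rules out every effective
language, and over finite groups the loss is exponential.

We have not settled Gurevich's conjecture for finite relational structures. Our
proof uses the fact that a few elements can generate a group of unbounded size.
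For the same reason, it does not cover black-box algorithms that are given a
bound on the order of the group and may run in time polynomial in its
logarithm.

Theorem~\ref{thm:canon} does constrain the relational case. A construction of a
logic for polynomial time that still works in the presence of partial oracles
would canonize all graphs in polynomial time. One that works for total oracles
would do so with the help of randomness. If graphs cannot be canonized in
polynomial time, then the conjecture is true relative to a partial oracle.

\end{document}
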